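# A short proof of compactness for half-space nonlocal gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the compactness theorems of Han, Mengesha and Tian for Dirichlet energies of half-space nonlocal gradients. For increasing sequences of kernels, the Riemann–Lebesgue lemma suffices. For concentrating kernels, we show that the modulus of the Fourier symbol is comparable to $\int\min(1,|\xi||z|)\,w(z)\,dz$, with constants depending only on the dimension. This holds for every radial kernel $w$ when $d\ge2$, and for nonincreasing kernels when $d=1$. It also proves, for $d\ge2$, their conjecture that compactness holds for all concentrating radial kernels. The conjecture is false for $d=1$.

## 1. Introduction

Fix a unit vector $\nu\in\mathbb R^d$. Write $H=\{z:z\cdot\nu\ge0\}$ and $\theta=z/|z|$. Unmarked integrals are over $\mathbb R^d$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^d)$.

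A *kernel* is a measurable radial function $w\ge0$ with $\int\min(1,|z|)\,w\,dz<\infty$. Its half-space gradient acts on test functions by
$$
G_wu(x)=\int_H\theta\,\big(u(x+z)-u(x)\big)\,w(z)\,dz .
$$
For $u\in L^2(\mathbb R^d)$ it is defined as a distribution, as in [5, 7]: for $\phi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$,
$$
\langle G_wu,\phi\rangle=\int u\,G_w^*\phi\,dx,
\qquad
G_w^*\phi(x)=\int_H\theta\cdot\big(\phi(x-z)-\phi(x)\big)\,w(z)\,dz .
$$
A sequence of kernels *concentrates*, with constant $\gamma>0$, if
$$
\int_{|z|>R}w_n\,dz\to0
\quad\text{and}\quad
\gamma_n(R):=\frac1{2d}\int_{|z|\le R}|z|\,w_n\,dz\to\gamma
\qquad\text{for every }R>0. \tag{1}
$$

### Known results

Lee and Du [9] studied these operators in the periodic setting, and Han and Tian [7] studied them on bounded domains. Convergence rates for the associated boundary value problems were obtained recently in [6].

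The compactness theorems are due to Han, Mengesha and Tian [5]. They prove that a sequence with $\|u_n\|+\|G_{w_n}u_n\|$ bounded is precompact in $L^2_{\rm loc}$ in the following situations.

* **Nonintegrable limit** [5, Theorems 3.3 and 3.6]. Here $w_n=w$, or more generally $w_n\nearrow w$, where $w$ is a nonintegrable kernel, assumed nonincreasing if $d=1$.
* **Vanishing nonlocality** [5, Theorem 3.11]. Here $w_n=w_{\delta_n}$ with $\delta_n\to0$, for one of three families:
  * (I) $w_\delta(z)=\delta^{-d-1}w(z/\delta)$, where $\int|z|\,w\,dz=2d$;
  * (II) $w_\delta(z)=2d\,\delta\,|z|^{\delta-d-1}$;
  * (III) kernels that satisfy (1) with $\gamma=1$, obey additional tail and second-moment conditions, and are nonincreasing if $d=1$.

For functions vanishing outside a bounded domain, they also bound the energy of the limit. They conjecture that (1) alone suffices for compactness [5, Sections 3.2 and 6]. I know of no other proof of these theorems and no earlier resolution of the conjecture.

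For double-integral energies, the corresponding results are due to Bourgain, Brezis and Mironescu [3], Ponce [11], and Jarohs and Weth [8]. In those energies the square is inside the $z$-integral, so no cancellation can occur.

### Results

**Theorem 1.** *Let $(w_n)$ be a sequence of kernels satisfying one of the following.*

* **(A)** *$w_n\nearrow w$ a.e., where $w$ is a kernel with $\int w\,dz=\infty$.*
* **(B)** *Condition (1) holds. If $d=1$, assume also that either every $w_n$ is nonincreasing on $(0,\infty)$, or $w_n(z)=\delta_n^{-2}w(z/\delta_n)$ with $\delta_n\to0$ and $\int|z|\,w\,dz=2\gamma$.*

*Put $G=G_w$ in case (A) and $G=\gamma\nabla$ in case (B). Suppose that $(u_n)$ is bounded in $L^2(\mathbb R^d)$ and $\|G_{w_n}u_n\|\le M$ for all $n$.*

*Then every subsequence of $(u_n)$ has a further subsequence that converges weakly in $L^2(\mathbb R^d)$ and strongly in $L^2(\Omega)$ for every bounded domain $\Omega$. Its limit $u$ satisfies*
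$$
Gu\in L^2(\mathbb R^d;\mathbb R^d),\qquad \|Gu\|\le M .
$$
*If all $u_n$ vanish outside $\Omega$, so does $u$. If in addition (B) holds and $\Omega$ is a bounded Lipschitz domain, then $u|_\Omega\in H^1_0(\Omega)$.*

This contains all three theorems of [5]. Case (A) gives Theorems 3.3 and 3.6, without the monotonicity assumption in dimension one. Case (B) gives Theorem 3.11, as follows. Family (III) satisfies (B) by assumption, and family (I) does so by a change of variables, both with $\gamma=1$. The kernels in (II) are radially decreasing and satisfy
$$
\int_{|z|\le R}|z|\,w_\delta\,dz=2d\,|\mathbb S^{d-1}|\,R^\delta,
\qquad
\int_{|z|>R}w_\delta\,dz=2d\,|\mathbb S^{d-1}|\,\frac{\delta R^{\delta-1}}{1-\delta}.
$$
Thus (II) satisfies (B) with $\gamma=|\mathbb S^{d-1}|$. The value $\gamma=1$ intended in [5, Remark 3.10] requires dividing that kernel by $|\mathbb S^{d-1}|$. Theorem 1 covers both normalizations.

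For $d\ge2$, case (B) is the conjecture of [5]. It rests on an estimate comparing
$$
\lambda_w(\xi)=\int_H\theta\,(e^{i\xi\cdot z}-1)\,w(z)\,dz
\qquad\text{and}\qquad
\Psi_w(t)=\int\min(1,t|z|)\,w(z)\,dz .
$$

**Theorem 2.** *There is $c_d>0$, depending only on $d$, such that*
$$
c_d\,\Psi_w(|\xi|)\le|\lambda_w(\xi)|\le\Psi_w(|\xi|)\qquad(\xi\in\mathbb R^d)
$$
*for every kernel $w$ if $d\ge2$, and for every kernel nonincreasing on $(0,\infty)$ if $d=1$.*

### What is new, and what is borrowed

The proof in [5] compares $\lambda_w$ with an auxiliary multiplier. It uses the imaginary part of $\lambda_w$ at low frequencies and the real part at high frequencies. Increasing kernels require three frequency ranges and a contradiction argument, and each of (I)–(III) has its own proof. The authors identify the location of the crossover frequency as the obstacle to the general case.

We use the real and imaginary parts *at the same frequency*, and split the kernel at $|z|=1/|\xi|$. The real part controls the mass of the outer piece. The imaginary part controls the first moment of the inner piece, with an error bounded by that same mass. This gives Theorem 2. Since $\Psi_w$ is nondecreasing, no crossover frequency is needed.

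The bound on the outer mass is a version of [5, Lemma 2.2]. It is proved there by a long case analysis in a specially constructed basis. We reprove it in a few lines from $|\nu\cdot\theta|\ge(\nu\cdot\theta)^2$.

Several ingredients come from earlier work. Estimating the real and imaginary parts of this symbol goes back to [5, 7, 9]. Compactness from uniformly small Fourier tails is classical; see Pego [10]. In case (A) we pass to an integrable part of the kernel with large mass, as Jarohs and Weth do [8]. Theorem 2 is a first-order analogue of the comparison between unimodal Lévy exponents and Pruitt's function [2, 4].

The proofs use no result from these papers. Beyond basic integration theory and weak compactness in $L^2$, they need only Plancherel's theorem, the Riemann–Lebesgue lemma, and the standard description of $H_0^1$ on a Lipschitz domain.

## 2. The symbol

Since $w$ is even and $|e^{is}-1|\le\min(2,|s|)$, every kernel satisfies
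$$
|\lambda_w(\xi)|\le\Psi_w(|\xi|)\le\max(1,|\xi|)\,\Psi_w(1). \tag{2}
$$

We use the unitary Fourier transform $\hat u(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}u(x)\,dx$. For a test field $\phi$, the norm of $\phi(\cdot-z)-\phi$ is $O(\min(1,|z|))$ in both $L^1$ and $L^2$. Hence $G_w^*\phi\in L^1\cap L^2$, and Fubini's theorem gives $\widehat{G_w^*\phi}=\overline{\lambda_w}\cdot\hat\phi$. By Plancherel's theorem,
$$
\langle G_wu,\phi\rangle=\int\lambda_w\hat u\cdot\overline{\hat\phi}\,d\xi\qquad(u\in L^2).
$$
So $G_wu$ is the inverse Fourier transform of $\lambda_w\hat u$, which is tempered by (2). In particular, $G_wu\in L^2$ if and only if $\lambda_w\hat u\in L^2$, and then
$$
\|G_wu\|=\|\lambda_w\hat u\|. \tag{3}
$$

Next, $|\lambda_w|\ge-\nu\cdot\operatorname{Re}\lambda_w$ and $|\lambda_w|\ge e_1\cdot\operatorname{Im}\lambda_w$. The integrands below are even in $z$, so these two inequalities read
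$$
2|\lambda_w(\xi)|\ge\int|\nu\cdot\theta|\,\big(1-\cos(\xi\cdot z)\big)\,w\,dz, \tag{4}
$$
$$
2|\lambda_w(\xi)|\ge\int\theta_1\sin(\xi\cdot z)\,w\,dz. \tag{5}
$$

### Proof of Theorem 2

The upper bound is (2). For the lower bound, let $\xi\ne0$ and choose orthonormal coordinates in which $\xi=te_1$ with $t>0$. No constant below depends on $\nu$. Split $\Psi_w(t)=N+F$ into its near and far parts,
$$
N=t\int_{|z|\le1/t}|z|\,w\,dz,\qquad F=\int_{|z|>1/t}w\,dz .
$$

**Step 1: the real part controls $F$.** We show that, for some $\kappa=\kappa(d)>0$,
$$
2|\lambda_w(\xi)|\ge\kappa F. \tag{6}
$$

Let $d\ge2$, let $\sigma$ be the uniform probability measure on $\mathbb S^{d-1}$, and put
$$
g_j(s)=\int_{\mathbb S^{d-1}}\theta_j^2\,\big(1-\cos(s\theta_1)\big)\,d\sigma,\qquad 1\le j\le d.
$$
Under $\sigma$, the coordinate $\theta_1$ has a density, proportional to $(1-x^2)^{(d-3)/2}$ on $(-1,1)$. It therefore also has a density under $\theta_j^2\,d\sigma$. So $g_j$ is continuous and positive on $(0,\infty)$, and $g_j(s)\to1/d$ as $s\to\infty$ by the Riemann–Lebesgue lemma. Hence
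$$
\kappa:=\min_j\inf_{s\ge1}g_j(s)>0 .
$$
Now use $|\nu\cdot\theta|\ge(\nu\cdot\theta)^2$ and expand the square. The mixed terms integrate to zero, because $1-\cos(s\theta_1)$ is even in each coordinate. Thus
$$
\int_{\mathbb S^{d-1}}|\nu\cdot\theta|\,\big(1-\cos(s\theta_1)\big)\,d\sigma\ \ge\ \sum_j\nu_j^2\,g_j(s)\ \ge\ \kappa\qquad(s\ge1).
$$
Writing (4) in polar coordinates, with $s=t|z|$, gives (6).

Let $d=1$. For every $r\ge0$,
$$
\int_{-r}^r(1-\cos tz)\,dz=2r-\frac{2\sin tr}{t}\ge2\max\Big(r-\frac1t,\,0\Big).
$$
That is, $\int(1-\cos tz)\,v\,dz\ge\int_{|z|>1/t}v\,dz$ for $v=\mathbf 1_{(-r,r)}$. Since $w$ is even and nonincreasing on $(0,\infty)$, each $\mathbf 1_{\{w>a\}}$ with $a>0$ is a.e. of this form. Integrating over $a$ and using (4) gives (6) with $\kappa=1$.

**Step 2: the imaginary part controls $N$, up to $F$.** For $|z|\le1/t$ we have $\theta_1\sin(tz_1)\ge\frac12t|z|\,\theta_1^2$, because $x\sin x\ge x^2/2$ on $[-1,1]$. For all other $z$ we have $\theta_1\sin(tz_1)\ge-1$. The mean of $\theta_1^2$ on a sphere is $1/d$, so (5) gives
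$$
2|\lambda_w(\xi)|\ge\frac N{2d}-F .
$$
Combining this with (6),
$$
N+F\le4d\,|\lambda_w(\xi)|+(2d+1)F\le\Big(4d+\frac{4d+2}\kappa\Big)|\lambda_w(\xi)|. \qquad\blacksquare
$$

## 3. Proof of Theorem 1

Write $\lambda_n=\lambda_{w_n}$ and $m_n(T)=\inf_{|\xi|\ge T}|\lambda_n(\xi)|$. Let $\lambda$ be the symbol of $G$, so that $\lambda=\lambda_w$ in case (A) and $\lambda(\xi)=i\gamma\xi$ in case (B). We first verify two facts:
$$
\lim_{T\to\infty}\ \liminf_{n\to\infty}\ m_n(T)=\infty, \tag{7}
$$
$$
\lambda_n\to\lambda\quad\text{uniformly on bounded sets.} \tag{8}
$$

### Case (A)

The function $f_k=|\nu\cdot\theta|\,w_k\,\mathbf 1_{\{|z|>1/k\}}$ is integrable. For all $n\ge k$, (4) gives
$$
2|\lambda_n(\xi)|\ge\int f_k\,dz-\int f_k\cos(\xi\cdot z)\,dz .
$$
By the Riemann–Lebesgue lemma, the limit in (7) is at least $\frac12\int f_k\,dz$. As $k\to\infty$, this increases to $\frac12\int|\nu\cdot\theta|\,w\,dz$, which is infinite because $w$ is radial and nonintegrable. This proves (7).

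For $|\xi|\le T$, (2) and dominated convergence give $|\lambda(\xi)-\lambda_n(\xi)|\le\Psi_{w-w_n}(T)\to0$. This proves (8).

### Case (B)

If $d\ge2$, or if the kernels are nonincreasing, Theorem 2 gives
$$
m_n(T)\ge c_d\,\Psi_{w_n}(T)\ge c_d\,T\int_{|z|\le1/T}|z|\,w_n\,dz\ \xrightarrow[n\to\infty]{}\ 2d\,c_d\,\gamma\,T .
$$
This proves (7), except for dilates of a single kernel $w$ in dimension one.

For those, consider $q(\xi)=|\lambda_w(\xi)|/\min(1,|\xi|)$ on $\mathbb R\setminus\{0\}$. By dominated convergence, $q$ is continuous and $q(\xi)\to\gamma$ as $\xi\to0$. By (4), $q$ is positive. By (4) and the Riemann–Lebesgue lemma, $\liminf_{|\xi|\to\infty}q(\xi)\ge\frac12\int_{|z|>\varepsilon}w\,dz$, which is positive for small $\varepsilon$. Hence $c:=\inf q>0$, and (7) follows from
$$
|\lambda_n(\xi)|=\delta_n^{-1}|\lambda_w(\delta_n\xi)|\ge c\min(\delta_n^{-1},|\xi|).
$$

We now prove (8), for any concentrating sequence. Radial symmetry gives
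$$
\int_{H\cap\{|z|\le R\}}\theta\,(\xi\cdot z)\,w_n\,dz=\gamma_n(R)\,\xi .
$$
Using $|e^{is}-1-is|\le s^2/2$ on $\{|z|\le R\}$ and $|e^{is}-1|\le2$ elsewhere, we obtain
$$
|\lambda_n(\xi)-i\gamma_n(R)\,\xi|\le\frac d2\,R\,\gamma_n(R)\,|\xi|^2+\int_{|z|>R}w_n\,dz .
$$
Let $n\to\infty$ and then $R\to0$. By (1), this proves (8).

### Conclusion

Given a subsequence, pass to a further one with $u_n\rightharpoonup u$ in $L^2(\mathbb R^d)$. Let $P_T$ be the Fourier projection onto $\{|\xi|\le T\}$. It is convolution with an $L^2$ function, so $P_Tu_n\to P_Tu$ pointwise and boundedly. Hence $P_Tu_n\to P_Tu$ in $L^2(\Omega)$ for every bounded $\Omega$.

By (3), $m_n(T)\,\|u_n-P_Tu_n\|\le M$. Therefore, for large $T$,
$$
\limsup_n\|u_n-u\|_{L^2(\Omega)}\le\frac M{\liminf_n m_n(T)}+\|u-P_Tu\| .
$$
By (7), the right side tends to $0$ as $T\to\infty$. So $u_n\to u$ in $L^2(\Omega)$.

By (8), $\lambda_n\hat u_n\rightharpoonup\lambda\hat u$ in $L^2(\{|\xi|\le T\})$. Thus $\int_{|\xi|\le T}|\lambda\hat u|^2\,d\xi\le M^2$ for every $T$. It follows that $Gu\in L^2$ and $\|Gu\|\le M$.

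Vanishing outside $\Omega$ is preserved under weak limits. In case (B) we have $u\in H^1(\mathbb R^d)$. The last assertion is then the standard fact that an $H^1(\mathbb R^d)$ function vanishing a.e. outside a bounded Lipschitz domain $\Omega$ restricts to an element of $H_0^1(\Omega)$ [1, Theorem 5.29]. $\blacksquare$

## 4. Sharpness

This section is not needed for the proofs above. We first note that Theorem 2 determines exactly which sequences of kernels give compactness.

**Corollary 3.** *Let $(w_n)$ be kernels, nonincreasing on $(0,\infty)$ if $d=1$. The following are equivalent.*

* (i) *Every sequence with $\sup_n\big(\|u_n\|+\|G_{w_n}u_n\|\big)<\infty$ is precompact in $L^2_{\rm loc}(\mathbb R^d)$.*
* (ii) $\lim_{T\to\infty}\liminf_{n\to\infty}\Psi_{w_n}(T)=\infty$.

*Proof.* By Theorem 2, (ii) implies (7). The compactness argument in Section 3 used only (7), so (i) follows.

If (ii) fails, there are $K<\infty$ and $n_1<n_2<\cdots$ with $\Psi_{w_{n_k}}(k)\le K$. Then
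$$
|\lambda_{w_{n_k}}(\xi)|\le\Psi_{w_{n_k}}(|\xi|)\le K\max(1,|\xi|/k).
$$
Fix a nonzero test function $\varphi$ supported in the unit ball. Set $u_{n_k}(x)=k^{d/2}\varphi(kx)$, and $u_n=0$ for the other indices. By (3), $\|G_{w_n}u_n\|\le K\|\varphi\|_{H^1}$. The functions $u_{n_k}$ are supported in the unit ball, have norm $\|\varphi\|$, and tend weakly to zero. So (i) fails. $\blacksquare$

In dimension one, some hypothesis beyond (1) is necessary. The same phenomenon is known for double-integral energies [3, 11].

**Proposition 4.** *For $d=1$, condition (1) alone does not imply compactness.*

*Proof.* Take $\nu=1$ and $I_n=(n^{-1},\,n^{-1}+n^{-2})$. Fix a nonzero $\varphi\in C_c^\infty(0,1)$, and set
$$
w_n(z)=n^3\,\mathbf 1_{I_n}(|z|),\qquad u_n(x)=\varphi(x)\cos(2\pi nx).
$$
The supports of $w_n$ shrink to the origin and $\int|z|\,w_n\,dz=2+1/n$. So (1) holds with $\gamma=1$.

Since the cosine has period $1/n$, every $z\in I_n$ satisfies
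$$
\|u_n(\cdot+z)-u_n\|\le z\,\|\varphi'\|+2\pi n\Big(z-\frac1n\Big)\|\varphi\|\le\frac Cn,
\qquad C=2\|\varphi'\|+2\pi\|\varphi\| .
$$
As $\int_0^\infty w_n\,dz=n$, Minkowski's inequality gives $\|G_{w_n}u_n\|\le C$. But $u_n\rightharpoonup0$ and $\|u_n\|^2\to\frac12\|\varphi\|^2$, so no subsequence converges in $L^2(0,1)$. $\blacksquare$
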